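\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Killing tensors of arbitrary valency related to symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all integrals of motion polynomial in momenta for the quartic potentials associated with symmetric spaces of A.III and C.I type, provided that the matrices of parameters have simple spectra. For the A.III system in $\mathbb R^{mn}$, $m\leq n$, the algebra of integrals is free and has $m+n+1-2k$ generators of degree $2k$ in momenta, $k=1,\ldots,m$. The case $k=1$ proves, in every dimension and without the assumption of involutivity, a proposition of Porubov and Tsiganov on quadratic integrals. It also follows that every complete set of polynomial integrals contains one of degree at least $2m$.
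\end{abstract}

\section{Introduction}

Let $H=T+V$ be a natural Hamiltonian on Euclidean space $\mathbb R^d$, and let
\[
F=\sum K^{i_1\ldots i_\ell}(q)\,p_{i_1}\cdots p_{i_\ell}+\cdots
\]
be an integral of motion of degree $\ell$ in momenta. Its leading part $K$ is a Killing tensor of valency $\ell$. We call the Killing tensors obtained in this way \emph{admissible} for $V$. Orthogonal separation of variables requires $d$ independent admissible tensors of valency two \cite{eis34}.

A family of integrable quartic potentials is attached to Hermitian symmetric spaces in \cite{f83,f86,r86}. For the spaces of A.III type, the coordinates and momenta form $m\times n$ matrices $Q$ and $P$, $m\leq n$, and
\begin{equation}\label{ham}
H=\frac12\tr PP^T+\frac12\tr (QQ^T)^2+\frac12\tr aQQ^T-\frac12\tr bQ^TQ\,,
\end{equation}
where $a=\diag(a_1,\ldots,a_m)$ and $b=\diag(b_1,\ldots,b_n)$.

Porubov and Tsiganov \cite{pt23} extracted $m+n-1$ quadratic integrals from the Lax matrix of this system, see also \cite{tp23}. Their Proposition 1 says that this is the largest number of independent quadratic integrals in involution. In \cite{pt23} it is checked in $\mathbb R^4$, while the general case is left as a calculation of the rank of a large linear system. The later paper \cite{ts23} constructs further integrable potentials with rotational symmetry. We know of no proof for general $m$ and $n$, and of no classification of the integrals of higher degree.

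Below we determine the admissible tensors of all valencies. We assume only that
\begin{equation}\label{simple}
a_i\neq a_k\quad(i\neq k)\,,\qquad b_j\neq b_l\quad (j\neq l)\,,
\end{equation}
which is also needed to write down the quadratic integrals of \cite{pt23}. The frequencies $\sqrt{a_i-b_j}$ may be resonant, imaginary or zero. By Proposition \ref{main}, the dimension of the space of admissible tensors of valency $\ell$ is the coefficient of $t^\ell$ in
\begin{equation}\label{series}
\prod_{k=1}^m\bigl(1-t^{2k}\bigr)^{-(m+n+1-2k)}=1+(m+n-1)t^2+\cdots .
\end{equation}
We also prove that for $m\geq2$ every admissible tensor of valency two, other than a multiple of the metric, has non-zero Haantjes torsion. An example shows that the bound $m+n-1$ can fail without (\ref{simple}). Section 3 contains the classification for C.I type.

The closest result of this kind known to us concerns another system. Rybnikov \cite{ryb} proved that, for a very general shift, a Mishchenko--Fomenko algebra is the Poisson centralizer of its quadratic Hamiltonians. Here we need the centralizer of one Hamiltonian, for every value of the parameters satisfying (\ref{simple}).

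The proof adapts several known methods. The eigenvector map is standard \cite{rs94}, and Fedorov and Jovanovi\'c \cite{fj} used it to describe the level sets of the related Neumann systems on Stiefel varieties by Prym varieties. For special level sets we use a residue formula for the symplectic form in the spirit of \cite{kp}, and a reduction to triangular form as in Ginzburg's study of the nilpotent cone \cite{gin}. Additional integrals are excluded by Birkhoff normalization and Poincar\'e's non-degeneracy argument, see \cite{koz}, which we modify to allow zero frequencies.

\subsection{Killing tensors of arbitrary valency}

A Killing tensor on a connected open subset of $\mathbb R^d$ is a polynomial in translations and rotations \cite{thom}. So its components are polynomials in $q$, and our problem is algebraic.

\begin{prop}\label{poly}
Let $V$ be a polynomial of degree four. An integral polynomial in momenta, with smooth coefficients on a connected open set, is a polynomial in $q$ and $p$. An integral rational in $q$ and $p$ is a ratio of polynomial integrals.
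\end{prop}

Indeed, the parts $F_k$ of degree $k$ in momenta satisfy $\{F_k,T\}=-\{F_{k+2},V\}$, and $\{\cdot,T\}$ commutes with $\partial/\partial q_i$. If $F_{k+2}$ is a polynomial, then all $q$-derivatives of $F_k$ of sufficiently high order commute with $T$. They define Killing tensors and are therefore polynomials. Hence $F_k$ is a polynomial, and descending induction proves the first statement.

For the second one we use the time reversal argument of \cite{mp}. If $f/g$ is an integral with coprime $f$ and $g$, then $\{f,H\}=\varkappa f$ and $\{g,H\}=\varkappa g$ for a polynomial $\varkappa$. Give $q$ and $p$ the degrees one and two. The operator $\{\cdot,H\}$ raises this degree by at most one, so $\varkappa$ does not depend on $p$. Then $g^*(q,p)=g(q,-p)$ satisfies $\{g^*,H\}=-\varkappa g^*$, and both $fg^*$ and $gg^*$ are integrals. \hfill$\square$

\medskip
From now on the phase space and the functions on it are complex, unless stated otherwise.

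\section{Symmetric spaces of A.III type}

We start with the Lax matrix of \cite{f86,r86} in the representation used in \cite{pt23}, with the spectral parameter $\mu=2\mathrm i\lambda$:
\begin{equation}\label{lax}
L(\mu)=\begin{pmatrix}\frac12\mu^2+QQ^T+a& P-\mu Q\\[2pt] P^T+\mu Q^T&-\frac12\mu^2-Q^TQ+b\end{pmatrix}=\mu^2A+\mu L_1+L_0\,.
\end{equation}
Since $L(-\mu)=L(\mu)^T$, the polynomial $D(z,\mu)=\det(z-L(\mu))$ is even in $\mu$. Thus
\[
D(z,\mu)=\tau(x,y)\,,\qquad x=z-\tfrac12\mu^2\,,\quad y=z+\tfrac12\mu^2\,,
\]
where $\tau$ is a polynomial. It is invariant under the finite group $\Gamma$ of canonical transformations
\[
(Q,P)\to(\epsilon Q\epsilon',\epsilon P\epsilon')\,,\qquad \epsilon,\epsilon'=\diag(\pm1,\ldots,\pm1)\,.
\]

Let $M=QP^T-PQ^T$ and $N=Q^TP-P^TQ$ be the two matrices of angular momenta. The Schur formula for a block determinant, together with $\mu^2=y-x$, gives
\begin{equation}\label{limits}
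\begin{aligned}
\lim_{\kappa\to\infty}\kappa^{-2n}\tau(x,\kappa^2y;Q,\kappa P)&=y^n\det\Bigl(x-a+\frac{M}{\sqrt y}-\frac{PP^T}{y}\Bigr)\,,\\
\lim_{\kappa\to\infty}\kappa^{-2m}\tau(\kappa^2x,y;Q,\kappa P)&=x^m\det\Bigl(y-b+\frac{N}{\sqrt{-x}}-\frac{P^TP}{x}\Bigr)\,.
\end{aligned}
\end{equation}
These limits are finite, so a term of $\tau$ containing $x^iy^j$ has degree at most $2\min(m-i,n-j)$ in momenta. They also show that the coefficients of $y^n$ and $x^m$ are
\[
\alpha(x)=\prod_{i=1}^m(x-a_i)\qquad\mbox{and}\qquad\beta(y)=\prod_{j=1}^n(y-b_j)\,.
\]
Consequently,
\begin{equation}\label{tau}
\tau=\alpha\beta-\sum_{r=1}^m\sum_{s=1}^n c_{rs}\,x^{m-r}y^{n-s}
=\alpha\beta\Bigl(1-\sum_{i,j}\frac{I_{ij}}{(x-a_i)(y-b_j)}\Bigr)\,,
\end{equation}
where $c_{rs}(Q,P)$ has degree at most $2\min(r,s)$ in momenta. We denote its part of degree $2\min(r,s)$ by $\hat c_{rs}$. The functions $c_{rs}$ and $I_{ij}$ span the same linear space, and the coefficient of $z^{m+n-2}$ in $D$ yields $c_{11}=\sum I_{ij}=2H$.

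The $m+n-1$ functions $c_{r1}$, $c_{1s}$ have the same span as $f_i=\sum_jI_{ij}$ and $F_j=\sum_iI_{ij}$. By (\ref{limits}), the leading parts of the latter are
\begin{equation}\label{quad}
\hat f_i=\sum_{j}P_{ij}^2-\sum_{k\neq i}\frac{M_{ik}^2}{a_i-a_k}\,,\qquad
\hat F_j=\sum_{i}P_{ij}^2+\sum_{l\neq j}\frac{N_{jl}^2}{b_j-b_l}\,.
\end{equation}
These are the two sets of quadratic integrals of \cite{pt23}. Our main result is the following.

\begin{prop}\label{main}
Let $1\leq m\leq n$ and let (\ref{simple}) hold.
\begin{enumerate}
\item The $mn$ polynomials $c_{rs}$ are algebraically independent and in involution. The degree of $c_{rs}$ in momenta is exactly $2\min(r,s)$.
\item Every integral of $H$ (\ref{ham}) which is polynomial in momenta is a polynomial $\varphi(c_{11},\ldots,c_{mn})$. Every rational integral is a rational function of the $c_{rs}$.
\item The degree of $\varphi(c_{11},\ldots,c_{mn})$ in momenta equals the degree of $\varphi$ calculated with $\deg c_{rs}=2\min(r,s)$.
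\end{enumerate}
\end{prop}

There are $m+n+1-2k$ pairs $(r,s)$ with $\min(r,s)=k$. So we obtain (\ref{series}) and the following consequences.
\begin{itemize}
\item Every integral of degree at most three in momenta is a linear combination of $1$, $f_i$ and $F_j$. The only relation between them is $\sum f_i=\sum F_j$. This contains Proposition 1 of \cite{pt23}.
\item For $k\leq m$, the largest number of independent integrals of degree at most $2k+1$ is $k(m+n-k)$.
\item This number is less than $mn$ when $k<m$. Hence any $mn$ independent polynomial integrals include one of degree at least $2m$. In particular, for $m\geq2$ there is no orthogonal separation of variables, even locally.
\end{itemize}
The proof occupies Sections \ref{s-lead}--\ref{s-all}.

\subsection{Leading parts of the integrals of motion}\label{s-lead}

\begin{prop}\label{lead}
The polynomials $\hat c_{rs}$ are algebraically independent.
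\end{prop}

It suffices to prove this at $Q=0$. There the Cauchy--Binet formula gives
\[
\tau=\sum_{|\mathcal I|=|\mathcal J|}(-1)^{|\mathcal I|}(\det P_{\mathcal{IJ}})^2\prod_{i\notin \mathcal I}(x-a_i)\prod_{j\notin\mathcal J}(y-b_j)\,,
\]
where $P_{\mathcal{IJ}}$ is the submatrix with rows $\mathcal I$ and columns $\mathcal J$. Therefore, at $Q=0$,
\begin{align*}
\Delta_k(y)&:=\sum_{s\geq k}\hat c_{ks}\,y^{n-s}=(-1)^{k+1}\sum_{|\mathcal I|=|\mathcal J|=k}(\det P_{\mathcal{IJ}})^2\prod_{j\notin\mathcal J}(y-b_j)\,,\\
\Delta'_k(x)&:=\sum_{r\geq k}\hat c_{rk}\,x^{m-r}=(-1)^{k+1}\sum_{|\mathcal I|=|\mathcal J|=k}(\det P_{\mathcal{IJ}})^2\prod_{i\notin\mathcal I}(x-a_i)\,.
\end{align*}
By (\ref{simple}), a minor enters $\Delta_k(b_l)$ with a non-zero coefficient exactly when $l\in\mathcal J$. It enters $\Delta'_k(a_l)$ exactly when $l\in\mathcal I$.

Take the lexicographic order with $P_{11}>P_{12}>\cdots>P_{1n}>P_{21}>\cdots$. The leading monomials of $\Delta_k(b_l)$, $k\leq l\leq n$, and of $\Delta'_k(a_l)$, $k<l\leq m$, are
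\[
(P_{11}\cdots P_{k-1,k-1}P_{kl})^2\qquad\mbox{and}\qquad(P_{11}\cdots P_{k-1,k-1}P_{lk})^2\,.
\]
For $k=1,\ldots,m$ these are $mn$ monomials with linearly independent exponents. Thus $mn$ linear combinations of the $\hat c_{rs}$ are algebraically independent. \hfill$\square$

\medskip
If $\hat\varphi$ is the highest part of a non-zero polynomial $\varphi$ for $\deg c_{rs}=2\min(r,s)$, then $\hat\varphi(\hat c)\neq0$ is the leading part of $\varphi(c)$. This proves the third statement of Proposition \ref{main} and the independence of the $c_{rs}$. In particular, a generic level set of the map
\[
c=(c_{rs}):\ \mathbb C^{2mn}\to\mathbb C^{mn}
\]
is non-empty and smooth of pure dimension $mn$, and the $dc_{rs}$ are independent on it.

\subsection{Dimension of the level sets}\label{s-lagr}

For large $\mu$ the matrix $\mu^{-2}L$ is close to $A$, whose eigenvalues are $\pm1/2$. So $L$ has two invariant subspaces, which are graphs over the first $m$ and the last $n$ coordinates. They are given by the matrices $Q^T/\mu+O(\mu^{-2})$ and $Q/\mu+O(\mu^{-2})$, and $L$ acts on them as
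\[
\tfrac12\mu^2+a+O(\mu^{-1})\qquad\mbox{and}\qquad-\tfrac12\mu^2+b+O(\mu^{-1})\,.
\]
By (\ref{simple}) we can diagonalize both blocks and get
\begin{equation}\label{diag}
L=g\,\diag(z_1,\ldots,z_{m+n})\,g^{-1}\,,\qquad g=1+O(\mu^{-1})\,.
\end{equation}
Here $g$ is holomorphic in $Q$, $P$, $\mu^{-1}$ near $\mu^{-1}=0$, and its Taylor coefficients in $\mu^{-1}$ are polynomials in $Q$ and $P$. The $z_k$ are distinct for large $\mu$. Hence on \emph{every} level set the discriminant of $D$ with respect to $z$ is a non-zero polynomial in $\mu$.

\begin{prop}\label{lagr}
The symplectic form vanishes on every irreducible subvariety $W$ of a level set of $c$. So all level sets have dimension at most $mn$.
\end{prop}

Let $\mathbb K$ be the field of rational functions on $W$, and let $\delta_1,\delta_2$ be derivations of $\mathbb K$ over $\mathbb C$. They annihilate the coefficients of $D$ and the eigenvalues $z_k$. If $\Pi_k$ are the spectral projectors of $L$, then
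\[
\delta_iL=[\xi_i,L]\,,\qquad \xi_i=\sum_{k\neq l}\frac{\Pi_k\,\delta_iL\,\Pi_l}{z_l-z_k}\,.
\]
Consider $\Omega=\tr(\xi_1\delta_2L)\in\mathbb K(\mu)$. Its finite poles lie among the roots $\mu_0\in\mathbb C$ of the discriminant. Since $\delta_2L$ is a commutator with $L$, we may calculate $\Omega$ from any solution $\xi_1$ of $\delta_1L=[\xi_1,L]$, over any extension of $\mathbb K(\mu)$.

\smallskip\noindent\textbf{Finite points.}
Put $\mu=\mu_0+t^\ell$, with $\ell$ such that all $z_k$ belong to $\mathbb C[[t]]$. Intersecting an $L$-invariant complete flag over $\mathbb K((t))$ with $\mathbb K[[t]]^{m+n}$, we get $L=GUG^{-1}$, where $G\in GL(\mathbb K[[t]])$ and $U$ is upper triangular with diagonal entries $z_k$. The matrices $\delta_iU$ are strictly upper triangular. As the $z_k$ are distinct, $\delta_1U=[\nu,U]$ for a strictly upper triangular $\nu$ over $\mathbb K((t))$.

Put $\eta_i=\delta_iG\,G^{-1}$ and take $\xi_1=\eta_1+G\nu G^{-1}$. Then
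\[
\Omega=\tr(\eta_1\delta_2L)-\tr(\eta_2\,G\,\delta_1U\,G^{-1})+\tr(\nu\,\delta_2U)\,.
\]
The first two terms are regular at $t=0$, and the last one is zero. Thus $\Omega$ is a polynomial in $\mu$.

\smallskip\noindent\textbf{Infinity.}
Using (\ref{diag}), take $\xi_1=\delta_1g\,g^{-1}=X\mu^{-1}+Y\mu^{-2}+\cdots$. Then
\[
[X,A]=\delta_1L_1\,,\qquad [Y,A]+[X,L_1]=\delta_1L_0\,.
\]
The matrix $Z=\left(\begin{smallmatrix}0&Q\\Q^T&0\end{smallmatrix}\right)$ satisfies
\[
L_1=[Z,A]\,,\qquad \delta_2L_0-[\delta_2Z,L_1]=\begin{pmatrix}0&\delta_2P\\ \delta_2P^T&0\end{pmatrix}.
\]
In particular, the off-diagonal blocks of $X$ are those of $\delta_1Z$. The coefficient of $\mu^{-1}$ in $\Omega$ is
\begin{align*}
\tr(X\delta_2L_0)+\tr(Y[\delta_2Z,A])&=\tr\bigl(X(\delta_2L_0-[\delta_2Z,L_1])\bigr)-\tr(\delta_2Z\,\delta_1L_0)\\
&=2\tr(\delta_1Q\,\delta_2P^T-\delta_2Q\,\delta_1P^T)\,.
\end{align*}
This is twice the symplectic form. It vanishes because $\Omega$ is a polynomial. \hfill$\square$

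\medskip
Generic level sets are therefore Lagrangian. This recovers the known involutivity of the $c_{rs}$ and completes the first statement of Proposition \ref{main}.

\subsection{Components of a generic level set}\label{s-prym}

We use the following fact \cite{mum}. Let $\sigma$ be an involution of a smooth connected projective curve $\mathcal C$ of genus $\mathrm g$, with $2k>0$ fixed points. Then the kernel of $1+\sigma^*$ on the Jacobian of $\mathcal C$ is connected. It is the Prym variety, of dimension
\begin{equation}\label{prym}
\mathrm g-\mathrm g(\mathcal C/\sigma)=\tfrac12(\mathrm g-1+k)\,.
\end{equation}

\begin{prop}\label{comp}
The group $\Gamma$ acts transitively on the irreducible components of a generic level set of $c$.
\end{prop}

\noindent\textbf{Spectral curve.}
The equation $\tau=0$ defines a curve of bidegree $(m,n)$ in $\mathbb P^1\times\mathbb P^1$. By (\ref{tau}) it meets the two lines at infinity transversally, at the $m+n$ points $(a_i,\infty)$ and $(\infty,b_j)$. For a generic value of the constant term $c_{mn}$ it is smooth, and it meets the diagonal $x=y$ transversally at $m+n$ finite points. So it is irreducible of genus $(m-1)(n-1)$.

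The spectral curve $\mathcal C$ is its double cover $\mu^2=y-x$, branched at these $2(m+n)$ points. The affine part of $\mathcal C$ is the smooth plane curve $D(z,\mu)=0$, and
\[
\mathrm g=2(m-1)(n-1)+m+n-1\,.
\]
For $\sigma(z,\mu)=(z,-\mu)$ the dimension (\ref{prym}) equals $mn$.

\smallskip\noindent\textbf{Eigenvector map.}
Let $w=(Q,P)$ belong to the level set. The adjugate matrix $\adj(z-L)$ does not vanish on the affine curve, since otherwise both derivatives of $D$ would vanish. So the kernels of $z-L(\mu)$ form a line bundle $E_w$. By (\ref{diag}) it extends to the points at infinity, where its fibres are the coordinate axes. These bundles form an algebraic family over the level set.

Let $\psi$ denote non-vanishing local sections of $E_w$. At a finite point $\pi\in\mathcal C$, the matrix $\adj(z-L)$ equals $\psi(\pi)\psi(\sigma\pi)^T$ up to an invertible factor. Taking the trace, we see that the pairing $\psi(\sigma\pi)^T\psi(\pi)$ vanishes on the divisor $R$ of finite zeros of $\partial_zD$. It does not vanish at infinity. Hence
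\begin{equation}\label{pair}
E_w\otimes\sigma^*E_w\simeq\mathcal O(-R)\,.
\end{equation}
The right side does not depend on $w$. Thus $w\mapsto E_w$ maps the level set into one translate of the Prym variety.

\smallskip\noindent\textbf{Fibres of the eigenvector map.}
Given an isomorphism $\theta:E_w\to E_{w'}$, put
\[
G(\mu)=\sum_k\theta\circ\Pi_k=\sum_k\frac{\theta\bigl(\adj(z_k-L_w)\bigr)}{\partial_zD(z_k,\mu)}\,,
\]
where $\theta$ acts on columns. Then $GL_w=L_{w'}G$. The entries of $\theta(\adj(z-L_w))$ are regular on the affine curve, so they are polynomials in $z$ and $\mu$. The sums $\sum_kz_k^j/\partial_zD(z_k,\mu)$ are polynomials in the coefficients of the monic polynomial $D$. Hence $G$ is a polynomial in $\mu$. By (\ref{diag}) it tends to an invertible diagonal matrix at infinity, so it is constant and diagonal.

Transposing $GL_w=L_{w'}G$ and changing the sign of $\mu$, we get $L_wG=GL_{w'}$. Thus $G^2$ commutes with $L_w(\mu)$. Since $D$ is irreducible, $G^2$ is scalar. So $G$ is proportional to $\diag(\epsilon,\epsilon')$, and $w'\in\Gamma w$.

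The eigenvector map therefore has finite fibres. Each component of the level set has dimension $mn$, so its image contains a dense Zariski open subset of the translate of the Prym variety. The images of any two components meet, which means that an element of $\Gamma$ takes a point of the first component to the second. The components of a smooth variety are disjoint, and the proposition follows. \hfill$\square$

\subsection{Normal form at the origin}\label{s-nf}

\begin{prop}\label{nf}
Every formal power series $F(Q,P)$ commuting with $H$ commutes with all the $c_{rs}$ and is invariant under $\Gamma$.
\end{prop}

Call a pair $e=(i,j)$ a cell, and write $q_e=Q_{ij}$, $p_e=P_{ij}$, $I_e=I_{ij}$ and $\omega_e^2=a_i-b_j$. Two different cells are neighbours, $e\sim e'$, if they share a row or a column. Let $S$ be the set of cells with $\omega_e=0$. By (\ref{simple}), no two cells of $S$ are neighbours.

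Expansion of the determinant at the origin gives
\[
I_e=p_e^2+\omega_e^2q_e^2+O_4\,,
\]
where $O_k$ stands for terms of degree at least $k$ in $Q,P$. Let $\mathcal V$ be the subspace where $q_e=p_e=0$ for all $e\notin S$. On it the determinant factorizes:
\[
\tau|_{\mathcal V}=\alpha\beta\prod_{e=(i,j)\in S}\Bigl(1-\frac{h_e}{(x-a_i)(y-b_j)}\Bigr)\,,\qquad h_e=p_e^2+q_e^4\,.
\]
So the restrictions of the integrals are polynomials in the $h_e$, and
\begin{equation}\label{restr}
2H|_{\mathcal V}=\sum_{e\in S}h_e\,,\qquad I_e|_{\mathcal V}=h_e+O(h^2)\quad(e\in S)\,.
\end{equation}

\smallskip\noindent\textbf{Normalization.}
For $e\notin S$ introduce
\[
\zeta_e^\pm=\frac{1}{\sqrt2}\Bigl(q_e\pm\frac{\mathrm ip_e}{\omega_e}\Bigr)\,,\qquad u_e=\zeta_e^+\zeta_e^-\,,\qquad\{\zeta_e^\pm,u_e\}=\mp\frac{\mathrm i}{\omega_e}\,\zeta_e^\pm\,.
\]
The \emph{weight} of a monomial is the vector $k$ with entries $k_e=\deg_{\zeta_e^+}-\deg_{\zeta_e^-}$. Weights add under the Poisson bracket. A series of weight $k$ has the form $\zeta^kf(u,q_S,p_S)$, where $\zeta^k$ is the monomial of least degree with this weight and $q_S,p_S$ are the variables indexed by $S$.

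Take $\Phi=\sum_{e\notin S}\gamma_eI_e$, with the numbers $\gamma_e\omega_e$ linearly independent over $\mathbb Q$. The bracket with its quadratic part $\Phi_2$ multiplies a monomial by $-2\mathrm i\sum\gamma_e\omega_ek_e$, which is non-zero for $k\neq0$. So we can remove all terms of non-zero weight from $\Phi$, degree by degree, using the formal time-one flows of homogeneous polynomials $\chi_4,\chi_6,\ldots$. These polynomials can be taken $\Gamma$-invariant and without terms of weight zero.

In the new variables every series commuting with $\Phi$ has weight zero. Indeed, each of its weight components commutes with $\Phi$, and the lowest term of that component commutes with $\Phi_2$. In particular, $H$ and all the $I_e$ now have weight zero.

A $\Gamma$-invariant monomial has even degree in each row and each column. It cannot be linear in the variables $\zeta$. For if its only factor outside $S$ were in the cell $(i,j)$, it would have odd degree in a cell $(i,j')\in S$, and then odd degree in the column $j'$. Thus the $\chi_\ell$ vanish to second order on $\mathcal V$. Their flows fix $\mathcal V$ pointwise, and (\ref{restr}) remains valid in the new variables.

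The quadratic part $H_2$ has weight zero, so $\{H_2,\chi_4\}$ has no terms of weight zero. Hence the new quartic part of $H$ is the part of weight zero of
\[
\frac12\tr(QQ^T)^2=\frac12\sum_e q_e^4+\sum_{\{e,e'\}:\,e\sim e'}q_e^2q_{e'}^2+2\sum_{i<k,\ j<l}Q_{ij}Q_{il}Q_{kj}Q_{kl}\,.
\]
For $e\notin S$ the parts of weight zero of $q_e$, $q_e^2$, $q_e^4$ are $0$, $u_e$, $\frac32u_e^2$. Each term of the last sum contains a cell outside $S$ and drops out. We obtain
\begin{equation}\label{hnf}
H=\sum_{e\notin S}\omega_e^2u_e+\frac12\sum_{e,e'\notin S}B_{ee'}u_eu_{e'}+\sum_{e\in S}\Bigl(\frac{h_e}{2}+\rho_e(u)\,q_e^2\Bigr)+O_6\,,
\end{equation}
where $\rho_e=\sum_{e'\sim e}u_{e'}$. Here $B_{ee}=3/2$, $B_{ee'}=1$ for neighbours, and the other entries are zero. The integer matrix $2B$ is congruent to the unit matrix modulo two. Therefore
\begin{equation}\label{det}
\det B\neq0
\end{equation}
for all $m$, $n$ and $S$.

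\smallskip\noindent\textbf{Integrals of non-zero weight.}
Each weight component of $F$ is an integral. Suppose that $\zeta^kf$ is a non-zero component with $k\neq0$. Then
\begin{equation}\label{eqf}
\{f,H\}+\Lambda f=0\,,\qquad\Lambda=-\mathrm i\sum_{e\notin S}\frac{k_e}{\omega_e}\frac{\partial H}{\partial u_e}\,,
\end{equation}
where the bracket involves only $q_S,p_S$. Put $\Lambda_0(u)=\Lambda|_{q_S=p_S=0}$. By (\ref{det}), the linear part of $\Lambda_0$ is non-zero. If $S$ is empty, this already contradicts (\ref{eqf}).

Otherwise, expand in $q_S,p_S$ with coefficients in $\mathbb C[[u]]$. By $\Gamma$-invariance, $H$ is even in each pair $(q_e,p_e)$, $e\in S$. So it has no linear part, and its quadratic part $H^{(2)}$ is a sum of binary forms, one for each $e\in S$. The lowest non-zero part $f^{(\ell)}$ of $f$ satisfies
\[
\{f^{(\ell)},H^{(2)}\}=-\Lambda_0f^{(\ell)}\,.
\]
Here $mn>1$, so each cell of $S$ has a neighbour and $\rho_e\neq0$. Substitute $u=\varepsilon^2v$ with a generic constant vector $v$. Then $f^{(\ell)}$ remains non-zero, and $\Lambda_0$ becomes a non-zero \emph{even} series in $\varepsilon$.

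By (\ref{hnf}), the eigenvalues of $\{\cdot,H^{(2)}\}$ on linear forms are
\[
\pm\varepsilon\sqrt{-2\rho_e(v)+O(\varepsilon^2)}\,,\qquad e\in S\,,
\]
with a series in $\varepsilon^2$ under the root. They are \emph{odd} series in $\varepsilon$. The eigenvalues on forms of degree $\ell$ are sums of these and are also odd. So $-\Lambda_0$ is not an eigenvalue, a contradiction. Thus $F$ has weight zero.

\smallskip\noindent\textbf{Integrals of weight zero.}
First we note that a formal integral of $\sum_{e\in S}h_e$ on $\mathcal V$ is a series in the $h_e$. Its homogeneous components for $\deg q=1$, $\deg p=2$ are polynomial integrals. The frequencies on the real tori $h_e=\mathrm{const}>0$ are proportional to $h_e^{1/4}$, so they are rationally independent on a dense set of tori. A polynomial integral is therefore constant on every such torus. Its restriction to $q_S=0$ is then a polynomial $\varphi(p_e^2)$, and the integral itself equals $\varphi(h_e)$.

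Now expand $F$ in powers of $u$. The $u_e$ commute with all series of weight zero. So the coefficients of the monomials of least degree in $u$ commute with $H|_{\mathcal V}$. They are series in the $h_e$ and, by (\ref{restr}), series in the $I_e|_{\mathcal V}$, $e\in S$. Subtract from $F$ the same monomials in $u$ multiplied by the same series in the $I_e$. The result is an integral of weight zero and of higher order in $u$.

Repeating this step, we write $F$ as a series in $u_e$, $e\notin S$, and $I_e$, $e\in S$. All these functions are $\Gamma$-invariant and commute with every $I_{ij}$. The change of variables is canonical and commutes with $\Gamma$, so the proposition follows. \hfill$\square$

\subsection{Algebra of the integrals of motion}\label{s-all}

It remains to prove the second statement of Proposition \ref{main}. By Proposition \ref{poly} it is enough to consider an integral $F\in\mathbb C[Q,P]$.

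The Hamiltonian vector fields of the $c_{rs}$ span the tangent spaces of a generic level set. By Proposition \ref{nf}, $F$ is constant on each of its components and is $\Gamma$-invariant. By Proposition \ref{comp}, it is constant on the whole level set. So the closure of the image of $(c,F)$ projects birationally onto $\mathbb C^{mn}$, and
\[
\varphi_2(c)\,F=\varphi_1(c)
\]
for coprime polynomials $\varphi_1$ and $\varphi_2$.

Suppose that $\varphi_2$ is not constant. Then $\varphi_2(c)=0$ is a non-empty hypersurface in the phase space, of dimension $2mn-1$. The map $c$ sends it into the set $\varphi_1=\varphi_2=0$, which has codimension at least two. By Proposition \ref{lagr}, the preimage of this set has dimension at most $2mn-2$. This contradiction shows that $F$ is a polynomial in the $c_{rs}$. Proposition \ref{main} is proved. \hfill$\square$

\subsection{Euclidean space $\mathbb R^4$ and the Haantjes torsion}

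Regard a Killing tensor $K$ of valency two as a field of symmetric operators on the real configuration space. Its Nijenhuis and Haantjes torsions are
\begin{align*}
\mathcal N(X,Y)&=K^2[X,Y]+[KX,KY]-K[KX,Y]-K[X,KY]\,,\\
\mathcal H(X,Y)&=K^2\mathcal N(X,Y)+\mathcal N(KX,KY)-K\mathcal N(KX,Y)-K\mathcal N(X,KY)\,.
\end{align*}
Non-vanishing of $\mathcal H$ for the tensors (\ref{quad}) was observed in \cite{pt23}. We can now treat all admissible tensors by a reduction to $\mathbb R^4$.

\begin{prop}
Let $m\geq2$ and let (\ref{simple}) hold. An admissible tensor of valency two with zero Haantjes torsion is a constant multiple of the metric.
\end{prop}

By Proposition \ref{main}, $K$ corresponds to $\sum s_i\hat f_i+\sum t_j\hat F_j$. Suppose that it is not a multiple of the metric. After renumbering, $s=s_1-s_2$ and $t=t_1-t_2$ are not both zero.

The subspace with coordinates $(q_1,q_2,q_3,q_4)=(Q_{11},Q_{12},Q_{21},Q_{22})$ is the fixed set of a subgroup of $\Gamma$. So $K$ preserves its tangent spaces, and it is enough to show that the restriction of $K$ has non-zero torsion. Up to a constant multiple of the unit operator, which does not affect $\mathcal H$, this restriction is
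\[
K=\diag(s+t,s,t,0)+s'\,vv^T+t'\,ww^T\,,\qquad s'=-\frac{s}{a_1-a_2}\,,\quad t'=\frac{t}{b_1-b_2}\,,
\]
where $v=(-q_3,-q_4,q_1,q_2)^T$ and $w=(-q_2,q_1,-q_4,q_3)^T$.

Let $\kappa_i$ be the diagonal entries of $K(0)$. Up to cubic terms,
\[
\mathcal H^k_{ij}=(\kappa_k-\kappa_i)(\kappa_k-\kappa_j)\bigl((\kappa_i-\kappa_k)\partial_iK_{jk}-(\kappa_j-\kappa_k)\partial_jK_{ik}\bigr)\,.
\]
This gives
\[
\mathcal H^2_{14}=-st(ss'+tt')\,q_3+\cdots\,,\qquad\mathcal H^1_{23}=st(ss'-tt')\,q_4+\cdots\,.
\]
If $st\neq0$, these components cannot both vanish.

Let $t=0$ and $s\neq0$. The vector fields $X=q_3\partial_2-q_4\partial_1$ and $Y=q_1\partial_4-q_2\partial_3$ satisfy $KX=sX$ and $KY=0$. Hence
\[
\mathcal H(X,Y)=K^2(K-s)^2[X,Y]\,,\qquad[X,Y]=q_1\partial_1+q_2\partial_2-q_3\partial_3-q_4\partial_4\,.
\]
On the orthogonal complement of $X$ and $Y$, the determinants of $K$ and $K-s$ are $ss'(q_1^2+q_2^2)$ and $-ss'(q_3^2+q_4^2)$. At a generic point they are non-zero and $[X,Y]$ is not in the span of $X$ and $Y$. So $\mathcal H\neq0$. The case $s=0$ follows by transposing $Q$. \hfill$\square$

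\subsection{Euclidean space $\mathbb R^8$, case of equal parameters}

Let $m=2$, $n=4$, $a_1\neq a_2$ and $b=0$. The integrals $f_i=\sum_rc_{r1}a_i^{m-r}/\alpha'(a_i)$ depend polynomially on $b$, so $f_1$ and $f_2$ are still defined and commute. They are now $O(4)$-invariant and commute with the six independent linear integrals $N_{jl}$.

The $N_{jl}$ span $so(4)=so(3)\oplus so(3)$. From each summand take the Casimir function and the square of one generator. Together with $f_1$ and $f_2$ this gives six quadratic integrals in involution.

They are independent. Indeed, multiply the $i$-th row of $P$ by $\kappa_i$ and divide the $i$-th row of $Q$ by $\kappa_i$. This preserves $N$, while the Jacobian of $\hat f_1,\hat f_2$ with respect to $\kappa_1,\kappa_2$ is non-zero for $Q=0$ and generic $P$, and hence at a generic point. Since $6>m+n-1$, condition (\ref{simple}) cannot be dropped, even for quadratic integrals in involution.

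\section{Symmetric spaces of C.I type}

The system associated with $Sp(n)/U(n)$ is obtained from (\ref{ham}) and (\ref{lax}) by the reduction
\[
m=n\,,\qquad Q=Q^T\,,\qquad P=P^T\,,\qquad a=-b\,.
\]
The phase space is a symplectic subspace of dimension $n(n+1)$. The off-diagonal entries of $P$ are halves of the canonical momenta, as in \cite{pt23}. The Lax matrix has the additional symmetry
\begin{equation}\label{symJ}
JL(\mu)J^{-1}=-L(-\mu)\,,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Hence $\tau(x,y)=\tau(-y,-x)$, that is, $c_{sr}=(-1)^{r+s}c_{rs}$ and $I_{ij}=I_{ji}$.

\begin{prop}
Let $b_1,\ldots,b_n$ be distinct. The integrals of the C.I system which are polynomial in momenta form the free algebra with commuting generators $c_{rs}$, $1\leq r\leq s\leq n$. The degree of $\varphi(c)$ in momenta equals the degree of $\varphi$ calculated with $\deg c_{rs}=2r$. Every rational integral is a rational function of the generators.
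\end{prop}

So there are $n+1-k$ generators of degree $2k$. There are exactly $n$ independent quadratic integrals, and every complete set of polynomial integrals contains one of degree at least $2n$. For $n=2$ the number of quadratic integrals was found by computer in \cite{pt23}.

For the proof, let $\Gamma$ be the group $(Q,P)\to\pm(\epsilon Q\epsilon,\epsilon P\epsilon)$. We check the four ingredients of Section \ref{s-all}, with $n(n+1)/2$ in place of $mn$.

\smallskip\noindent\textbf{Leading parts.}
Order the variables $P_{ij}$, $i\leq j$, row by row. For $l\geq k$, the largest monomial in the minors of order $k$ with $l\in\mathcal J$ is again $P_{11}\cdots P_{k-1,k-1}P_{kl}$. It occurs only for $\mathcal I=\{1,\ldots,k\}$ and $\mathcal J=\{1,\ldots,k-1,l\}$. Its square is the leading monomial of $\Delta_k(b_l)$. So the $\hat c_{rs}$, $r\leq s$, are algebraically independent.

\smallskip\noindent\textbf{Dimension of the level sets.}
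Each level set lies in a level set of the A.III system and is isotropic by Proposition \ref{lagr}. So its dimension is at most $n(n+1)/2$, and the $c_{rs}$ are in involution.

\smallskip\noindent\textbf{Components of a generic level set.}
The constant term $c_{nn}$ is still arbitrary. For generic values of it, $\mathcal C$ is as in Section \ref{s-prym} and has genus $2n^2-2n+1$. Moreover, $\mathcal C$ does not contain the point $z=\mu=0$, and it has $4n$ distinct points with $z=0$.

The involution $\iota(z,\mu)=(-z,-\mu)$ exchanges the two groups of points at infinity and has no fixed points. So $\bar{\mathcal C}=\mathcal C/\iota$ has genus $n^2-n+1$. The involution $\sigma$ descends to $\bar{\mathcal C}$. Its fixed points there are the images of the $4n$ fixed points on $\mathcal C$ and of the $4n$ points with $z=0$, so there are $4n$ of them. By (\ref{prym}), the Prym variety of $(\bar{\mathcal C},\sigma)$ has dimension $n(n+1)/2$.

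By (\ref{symJ}), the map $\psi\to\mathrm iJ\psi$ lifts $\iota$ to an involution of $E_w$. So $E_w$ descends to a line bundle $\bar E_w$ on $\bar{\mathcal C}$. Since $(\mathrm iJ)^T(\mathrm iJ)=-1$, the isomorphism (\ref{pair}) takes the induced involution to $-\iota^*$, which does not depend on $w$. Hence $\bar E_w\otimes\sigma^*\bar E_w$ does not depend on $w$, and all the $\bar E_w$ lie in one translate of this Prym variety.

An isomorphism $\bar E_w\to\bar E_{w'}$ yields the constant diagonal matrix $G$ of Section \ref{s-prym}, which now commutes with $J$. So $G$ is proportional to $\diag(\epsilon,\epsilon)$ and $w'\in\Gamma w$. The same comparison of dimensions shows that $\Gamma$ is transitive on the components.

\smallskip\noindent\textbf{Normal form.}
A cell is now an unordered pair $e=\{i,j\}$, possibly with $i=j$, and $\omega_e^2=-b_i-b_j$. Different cells with a common index are neighbours. We have $\{q_e,p_e\}=1/d_e$, where $d_e=1$ for diagonal cells and $d_e=2$ for the others. So $\omega_e$ is replaced by $d_e\omega_e$ in the bracket $\{\zeta_e^\pm,u_e\}$ and in $\Lambda$.

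The set $S$ contains no neighbours and at most one diagonal cell. A $\Gamma$-invariant series of weight zero is again even in each pair $(q_e,p_e)$, $e\in S$. For an off-diagonal cell $\{i,j\}$ this follows by changing the sign of $\epsilon_i$. For the diagonal cell it then follows by changing the sign of all variables.

The $I_e$ have no terms linear in $\zeta$, because they are restrictions of the A.III integrals. This property is preserved by Poisson brackets and by taking weight components. So the normalization again fixes $\mathcal V$ pointwise, and (\ref{restr}) holds with $2H|_{\mathcal V}=\sum d_eh_e$. Finally,
\[
\frac12\tr Q^4=\frac12\sum_ed_eq_e^4+2\sum_{\{e,e'\}:\,e\sim e'}q_e^2q_{e'}^2+\cdots\,.
\]
The omitted monomials are $Q_{ii}Q_{jj}Q_{ij}^2$, $Q_{ii}Q_{ij}Q_{jk}Q_{ki}$ and $Q_{ij}Q_{jk}Q_{kl}Q_{li}$, with distinct indices. Each is linear in some variable outside $S$ and has no part of weight zero.

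We get (\ref{hnf}) with the terms $\omega_e^2u_e$ and $h_e/2$ multiplied by $d_e$, and with
\[
\rho_e=2\sum_{e'\sim e}u_{e'}\,,\qquad B_{ee}=\frac32d_e\,,\qquad B_{ee'}=2\quad(e\sim e')\,.
\]
After doubling the rows of the diagonal cells, $B$ becomes an integer matrix congruent to the unit matrix modulo two. So (\ref{det}) holds, and the last two steps of Section \ref{s-nf} apply without change.

The argument of Section \ref{s-all} now completes the proof. \hfill$\square$

\section{Conclusion}

For the A.III and C.I systems with simple spectra of $a$ and $b$, the spectral invariants of the Lax matrix generate all polynomial and rational integrals of motion. This determines the admissible Killing tensors of every valency. For the A.III examples in $\mathbb R^4$, $\mathbb R^6$ and $\mathbb R^9$ from \cite{pt23}, the least possible degrees of a complete set of polynomial integrals are
\[
(2,2,2,4)\,,\qquad(2,2,2,2,4,4)\,,\qquad(2,2,2,2,2,4,4,4,6)\,.
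\]

We have not treated the series D.III and BD.I or the exceptional spaces. Nor have we classified the integrals when $a$ or $b$ has multiple eigenvalues. It is natural to ask whether in that case they are generated by the spectral invariants together with the Noether integrals.

\end{document}
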